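\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Le Cam distance for functional linear regression]{Optimal rates for the Le Cam distance between functional linear regression and white noise}
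\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that functional linear regression with Gaussian errors is asymptotically equivalent to a Gaussian inverse problem, over every bounded set of slope functions. Only the usual fourth moment condition is needed. There is no condition on smoothness, eigenvalue decay or commutativity. For source classes with polynomial eigenvalue decay, the Le Cam distance has the exact order of $\sqrt n$ times the minimax prediction risk. For Gaussian predictors, this quantity bounds the distance, up to a term $n^{-1/2}$, over every convex class, and a metric entropy condition alone implies equivalence over an arbitrary class. The entropy criterion fails for non-Gaussian predictors. We also obtain equivalence for regression in the reproducing kernel Hilbert space of any continuous kernel on a compact metric space, under any design distribution.
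\end{abstract}

\maketitle

\section{Introduction}

In the functional linear regression (FLR) model, one observes $n$ independent copies of a pair $(X,Y)$ satisfying
\begin{equation}\label{model}
Y=\int_S X(t)\beta(t)\,dt+\epsilon .
\end{equation}
Here $S\subset\R^d$ is compact, $X$ is a random element of $L^2=L^2(S)$ with $\E\|X\|_{L^2}^2<\infty$, and the slope $\beta$ is unknown. We take $\epsilon\sim N(0,\sigma^2)$, independent of $X$, with $\sigma>0$ known. Let $C=\E[X\otimes X]$.

The theory of this model has grown one class and one loss at a time. Hall and Horowitz \cite{HH} measure smoothness in the eigenbasis of $C$. Yuan and Cai \cite{YC,CY} use a reproducing kernel Hilbert space (RKHS) with integral operator $T$. Gupta, Sivananthan and Sriperumbudur \cite{GSS} prove optimal rates for general spectral regularization in two settings. When $T$ and $C$ commute, they assume $\beta\in\mathcal R(T^\alpha)$. Otherwise they assume $\beta\in\mathcal R(T^{1/2}\Lambda^s)$, where $\Lambda=T^{1/2}CT^{1/2}$. The first class is not treated for non-commuting operators.

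These rates agree with those of the Gaussian inverse problem
\begin{equation}\label{wn}
y=C^{1/2}\beta+\sigma n^{-1/2}\dot W,
\end{equation}
where $\dot W$ is white noise. One would like to know whether \eqref{model} and \eqref{wn} are the same statistical problem. This is expressed by their Le Cam distance $\Delta_n$. If $\Delta_n\to0$, then every decision problem with bounded loss has asymptotically the same answer in both models. This covers estimation in any norm, testing, confidence sets and adaptation.

Meister \cite{Mei} proved that $\Delta_n\to0$ for sufficiently smooth ellipsoids aligned with $C$, under polynomial eigenvalue decay and a tail condition on $X$. In nonparametric regression, equivalence goes back to Brown and Low \cite{BL}. For random designs it is known for classical smoothness classes \cite{BCLZ,Rei}, and it can fail at smoothness $1/2$ \cite{BZ}. For density estimation, rates for the Le Cam distance were obtained in \cite{RSH}. These proofs rely on a particular basis, and they leave three questions open: (i) whether FLR needs any smoothness or alignment for equivalence, (ii) which property of a general parameter set produces equivalence, and (iii) how large $\Delta_n$ is. We address all three.

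\subsection{Contributions}
\emph{(i)} For Gaussian predictors and an arbitrary parameter set, Theorem~\ref{gauss} bounds $\Delta_n$ by the minimax prediction risk $R_n$ of \eqref{wn}. For convex sets it reads
\[
\Delta_n\lesssim \sqrt n\,R_n/\sigma^2+1/\sqrt n ,
\]
with an absolute constant. Equivalence holds for every set with metric entropy $o(\varepsilon^{-2})$. No basis or linear approximation is involved.

\emph{(ii)} Theorem~\ref{general} bounds $\Delta_n$ for general predictors. Under the fourth moment condition of \cite{CY,GSS}, it gives $\Delta_n\to0$ for every covariance operator and every bounded set of slopes.

\emph{(iii)} Theorem~\ref{lower} is a matching lower bound. It gives a necessary and sufficient condition for equivalence over ellipsoids, and the exact orders in Table~\ref{tab}. Theorem~\ref{counter} shows that Gaussianity in \emph{(i)} cannot be replaced by the fourth moment condition.

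\emph{(iv)} As an application, we find the minimax $L^2$ estimation rate under the source condition $\beta\in\mathcal R(T^\alpha)$, for all $T$, $C$ and $\alpha>0$ (Corollary~\ref{est}).

\emph{(v)} Corollary~\ref{mercer} proves equivalence for kernel regression with any continuous kernel on a compact metric space and any design distribution.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|l|l|}
\hline
Class of slopes & Predictor & Le Cam distance\\ \hline
Any bounded subset of $L^2$ & fourth moments & $\to0$\\ \hline
Ball of $\mathcal R(T^\alpha)$, aligned with $C$ & fourth moments & $\asymp n^{\frac12-\frac{2\alpha t+c}{1+c+2\alpha t}}$\\ \hline
Ball of $\mathcal R(T^{1/2}\Lambda^s)$ & fourth moments & $\asymp n^{\frac12-\frac{b+2sb}{1+b+2sb}}$\\ \hline
Any set with entropy $o(\varepsilon^{-2})$ & Gaussian & $\to0$\\ \hline
Measures of total variation $\le1$ & Brownian motion & $\asymp n^{-1/6}$\\ \hline
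\end{tabular}
\medskip
\caption{Results of this paper. In the second and third rows, the eigenvalues of $T$, $C$ and $\Lambda$ have orders $k^{-t}$, $k^{-c}$ and $k^{-b}$, as in \cite{GSS}.}\label{tab}
\end{table}

\subsection{Organization}
Section~\ref{prelim} defines the experiments. Section~\ref{main} states the upper bounds and Section~\ref{lowersec} the lower bounds. Section~\ref{compare} treats kernel regression. The proofs are in Section~\ref{proofs}, and two auxiliary lemmas are in Appendix~\ref{app}.

\subsection{Notations}
The Euclidean norm is $|\cdot|$. The trace and Hilbert--Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_{\HS}$. We write $\mathcal R(A)$ for the range of $A$, and $A_+$ for the positive part of a self-adjoint $A$. For probability measures, $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$ and $\mu(h)=\int h\,d\mu$. The symbols $\lesssim$ and $\asymp$ hide constants that do not depend on $n$.

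\section{Preliminaries}\label{prelim}

Let $P$ be the law of $X$. We identify a slope $\beta$ with the function $f=\langle\cdot,\beta\rangle_{L^2}\in L^2(P)$. On such functions, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm and inner product of $L^2(P)$. Thus $\|f\|=\|C^{1/2}\beta\|_{L^2}$ is the prediction norm. Let $\cV$ be the closure of these functions in $L^2(P)$. It also contains generalized slopes, such as point evaluations of a Brownian path.

Fix a nonempty set $\cK\subset\cV$ and consider two experiments indexed by $f\in\cK$:
\[
\cE_n:\ (X_i,\ Y_i=f(X_i)+\epsilon_i)_{i\le n},
\qquad
\cG_s:\ y=f+\sigma s^{-1/2}\dot W\quad(s>0).
\]
Here $\dot W$ is white noise on $\cV$, so $\cG_n$ is an isometric copy of \eqref{wn}. These definitions make sense for any law $P$ on a Polish space and any closed subspace $\cV\subset L^2(P)$. Theorems~\ref{general} and \ref{lower} hold in that generality.

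The deficiency of $\cE=(P_f)$ with respect to $\cF=(Q_f)$ is
\[
\delta(\cE,\cF)=\inf_{\mathsf M}\sup_{f\in\cK}\TV(\mathsf MP_f,Q_f),
\]
where $\mathsf M$ ranges over Markov kernels. We put $\Delta_n=\max\{\delta(\cE_n,\cG_n),\delta(\cG_n,\cE_n)\}$. Our experiments are dominated and have standard Borel sample spaces. Le Cam's randomization criterion \cite[Chapter 6]{Tor} then gives
\begin{equation}\label{criterion}
\Delta_n=\sup_{\pi,\ell}\,|B_{\pi,\ell}(\cE_n)-B_{\pi,\ell}(\cG_n)| .
\end{equation}
Here $B_{\pi,\ell}$ is the Bayes risk, $\pi$ is a finitely supported prior on $\cK$, and $\ell$ is a $[0,1]$-valued loss with finitely many actions.

We use two elementary facts about Gaussian shift experiments with noise level $\sigma$. Such an experiment is determined, up to equivalence, by the inner products of its mean vectors. Moving a mean by a vector $v$ changes the law by at most $\|v\|/(2\sigma)$ in total variation.

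Let $R_s=\inf_{\hat f}\sup_{f\in\cK}\E\|\hat f-f\|^2$ be the minimax risk in $\cG_s$. Define the \emph{effective dimension}
\[
D_n=\sup_{0<s\le n}sR_s/\sigma^2 .
\]
The quantity $sR_s$ is the minimax risk over $\sqrt s\,\cK$ in $\cG_1$. Hence $D_n=nR_n/\sigma^2$ if $\cK$ is convex, or merely star-shaped. For any $\cK$, the standard risk bound for least squares over an $\varepsilon$-net gives
\begin{equation}\label{entropy}
D_n\lesssim\inf_{\varepsilon>0}\{n\varepsilon^2/\sigma^2+\log N(\varepsilon)\},
\end{equation}
where $N(\varepsilon)$ is the covering number of $\cK$ in $\|\cdot\|$.

\section{Main Results}\label{main}

We work under one of two assumptions on the predictor.

\begin{assumption}\label{aG}
$X$ is a centered Gaussian element.
\end{assumption}

\begin{assumption}\label{aM}
There is $\kappa\ge1$ such that $\E f(X)^4\le\kappa\|f\|^4$ for all $f\in\cV$.
\end{assumption}

By Fatou's lemma it suffices to check Assumption~\ref{aM} for slopes in $L^2$, so it is Assumption 5 of \cite{GSS}. Assumption~\ref{aG} implies it with $\kappa=3$.

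\subsection{Gaussian predictors}
The first result is proved in Section~\ref{pgauss}.

\begin{theorem}[Upper bound--Gaussian predictors]\label{gauss}
Suppose Assumption~\ref{aG} holds. There is an absolute constant $A_0$ such that, for every $C$, $\cK$, $\sigma$ and $n$,
\[
\Delta_n\le A_0\,\frac{1+D_n}{\sqrt n}.
\]
In particular, $\Delta_n\to0$ if $\cK$ is convex and $R_n=o(n^{-1/2})$, or if $\cK$ is arbitrary and $\varepsilon^2\log N(\varepsilon)\to0$ as $\varepsilon\to0$.
\end{theorem}

\begin{remark}
The usual route to equivalence couples likelihood processes near a fixed parameter and then globalizes \cite{LY,Nus}. We instead couple the two posterior distributions under the joint law of parameter and data. The likelihoods then need to agree only at a typical posterior draw, so no uniform approximation over $\cK$ is required.
\end{remark}

\subsection{General predictors}
Let $\cV=\bigoplus_{l\ge1}\cV_l$ be an orthogonal decomposition into finite-dimensional spaces. Write $f_l$ for the component of $f$ in $\cV_l$. Put $q_l(x)=\sum_\phi\phi(x)\phi\in\cV_l$, where $\phi$ runs over an orthonormal basis of $\cV_l$. The next result is proved in Section~\ref{pgeneral}.

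\begin{theorem}[Upper bound--General predictors]\label{general}
Suppose that finite numbers $d_l\ge0$ satisfy
\begin{equation}\label{dl}
\E\big[\|q_l(X)\|^2g(X)^2\big]\le d_l\|g\|^2\qquad\text{for all }g\in\cV .
\end{equation}
Put $w_l=d_1+\dots+d_l$ and $B=\sup_{f\in\cK}\|f\|$. Then, for all $n\ge2$ and $L\ge1$,
\[
\Delta_n^2\le\frac4{\sigma^2}\Big\{\frac{3(\sigma^2+B^2)w_L^2}{n}+\sup_{f\in\cK}\sum_{l>L}w_l\|f_l\|^2\Big\}.
\]
\end{theorem}

Under Assumption~\ref{aM}, any one-dimensional spaces $\cV_l$ satisfy \eqref{dl} with $d_l=\kappa$, by the Cauchy--Schwarz inequality. Consider an ellipsoid
\begin{equation}\label{ell}
\cK=\Big\{\sum_k\theta_k\phi_k:\ \sum_k\theta_k^2/\tau_k\le1\Big\},\qquad\tau_1\ge\tau_2\ge\dots>0,
\end{equation}
with $(\phi_k)$ orthonormal in $\cV$. We may replace $\cV$ by the closed span of the $\phi_k$, and obtain
\begin{equation}\label{ellbound}
\Delta_n^2\le\frac4{\sigma^2}\Big\{\frac{3\kappa^2(\sigma^2+\tau_1)L^2}{n}+\kappa\sup_{k>L}k\tau_k\Big\}.
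\end{equation}

For a bounded operator $A$, the slopes $\{Ah:\|h\|_{L^2}\le1\}$ form such an ellipsoid, possibly of finite dimension. Its $\tau_k$ are the positive eigenvalues of $A^*CA$. They are decreasing and summable, so $k\tau_k\to0$. Take $A$ to be a multiple of the identity, and let first $n$ and then $L$ tend to infinity in \eqref{ellbound}. This proves the following.

\begin{corollary}[Equivalence]\label{bounded}
Under Assumption~\ref{aM}, $\Delta_n\to0$ for every bounded set of slopes in $L^2$.
\end{corollary}

As in \cite{Mei}, the kernels that realize $\Delta_n$ may depend on the law of $X$. The next result, proved in Section~\ref{punknown}, shows that not knowing this law costs at most an arbitrarily small fraction of the sample. Let $\cE_n^{X}$ be the fixed design experiment obtained by conditioning on $X_1,\dots,X_n$. Its definition does not involve $P$.

\begin{proposition}[Unknown covariance]\label{unknown}
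In the setting of Corollary~\ref{bounded}, fix $\gamma,\eta\in(0,1)$. Then $\delta(\cE_n^X,\cG_{(1-\gamma)n})\le\eta$ on an event whose probability tends to one.
\end{proposition}

\subsection{Estimation error}
Let $T\ne0$ be a positive compact operator and let $\alpha>0$. No relation between $T$ and $C$ is assumed. Define
\[
Q_n=\Big(I+\frac n{\sigma^2}T^\alpha CT^\alpha\Big)^{-1},\qquad
\psi_n^2=\inf_{x>0}\Big\{x+\tr\big[Q_n^{1/2}(T^{2\alpha}-xI)Q_n^{1/2}\big]_+\Big\}.
\]
The following consequence of Corollary~\ref{bounded} is proved in Section~\ref{pest}.

\begin{corollary}[Estimation error--No alignment]\label{est}
Suppose Assumption~\ref{aM} holds. In the model \eqref{model}, with $P$ fixed, put
\[
p_n(a)=\inf_{\hat\beta}\ \sup_{\beta=T^\alpha h,\ \|h\|_{L^2}\le1}\PP\{\|\hat\beta-\beta\|_{L^2}>a\psi_n\}.
\]
Then $\lim_{a\to\infty}\limsup_np_n(a)=0$ and $\lim_{a\to0}\liminf_np_n(a)=1$.
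\end{corollary}

\begin{remark}
In the commutative setting of \cite{GSS}, the formula gives their rate $\psi_n\asymp n^{-\alpha t/(1+c+2\alpha t)}$. Pathak, Wainwright and Xiao \cite{PWX} characterize the quadratic minimax risk over ellipsoids by a supremum over prior covariances of an expectation over the random design. The formula for $\psi_n$ is a deterministic dual counterpart of theirs, in which the design enters only through $C$.
\end{remark}

\section{Lower Bounds}\label{lowersec}

A random design carries more than the average information in some directions, and the statistician can see which ones. White noise cannot reproduce this surplus. The next theorem, proved in Section~\ref{plower}, measures the effect.

\begin{theorem}[Lower bound]\label{lower}
For each $\kappa\ge1$ there are $c_\kappa>0$ and $n_\kappa$ with the following property. Let $n\ge n_\kappa$ and $D\ge\log n$. Let $\phi_1,\dots,\phi_D\in\cV$ be orthonormal with $\E\phi_j(X)^4\le\kappa$. If $\cK$ contains every $f$ in their span with $\|f\|^2\le\sigma^2D/n$, then
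\[
\Delta_n\ge\delta(\cG_n,\cE_n)\ge c_\kappa\min\{1,D/\sqrt n\}.
\]
\end{theorem}

Combining the upper and lower bounds gives the following (see Section~\ref{psharp}).

\begin{corollary}[Exact order]\label{sharp}
Let $\cK$ be the ellipsoid \eqref{ell}, and suppose Assumption~\ref{aM} holds.
\begin{itemize}
\item[(a)] $\Delta_n\to0$ if and only if $k\tau_k\to0$.
\item[(b)] If $\tau_k\asymp k^{-p}$ with $p>1$, then $\Delta_n\asymp n^{\frac12-\frac p{p+1}}\asymp\sqrt nR_n$.
\item[(c)] Suppose Assumption~\ref{aG} holds and $k_n=\max\{k:\tau_k\ge\sigma^2k/n\}$ is at least $\log n$. For $n$ larger than an absolute constant, and with absolute implied constants,
\[
\Delta_n\asymp\min\{1,\sqrt nR_n/\sigma^2\}.
\]
\end{itemize}
\end{corollary}

The two source classes of \cite{GSS} have $p=2\alpha t+c$ and $p=b(1+2s)$. So the prediction rates found there, multiplied by $\sqrt n$, are the exact orders of the Le Cam distance.

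\begin{remark}[Points of impact]
Let $X$ be Brownian motion on $[0,1]$. Let $\cK$ consist of the functionals $f(X)=\int X\,d\nu$, where $\nu$ is a signed measure of total variation at most one. This allows any number of points of impact in the sense of \cite{KPS}.

Here $\|f\|^2=\int_0^1\nu([v,1])^2dv$. The entropy bound for monotone functions \cite[Theorem 2.7.5]{VW} gives $\log N(\varepsilon)\lesssim1/\varepsilon$, so $D_n\lesssim n^{1/3}$. A measure on $\{1/D,2/D,\dots,1\}$ has total variation at most $2D\|f\|$, so Theorem~\ref{lower} applies with $D\asymp n^{1/3}$. Together with Theorem~\ref{gauss}, this gives $\Delta_n\asymp n^{-1/6}$.
\end{remark}

We do not know whether $D_n=o(\sqrt n)$ is necessary for equivalence over every convex class. For non-Gaussian predictors and general classes, it is far from sufficient (see Section~\ref{pcounter}).

\begin{theorem}[Failure of the entropy criterion]\label{counter}
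There are a predictor satisfying Assumption~\ref{aM} with $\kappa=3$ and a set of slopes such that $D_n=O(\log n)$ and $\limsup_n\Delta_n=1$.
\end{theorem}

\section{Comparison to Nonparametric Regression}\label{compare}

As discussed in \cite[Section 5]{GSS}, learning theory replaces Assumption~\ref{aM} by boundedness of $X$. Both conditions give the same rates there. They behave differently for equivalence.

Let $(e_k)$ be orthonormal in $L^2$ and let $X=e_k$ with probability $2^{-k}$. Test $\beta=e_k$ against $\beta=-e_k$ with equal prior weights and $n=2^k$. The Bayes error in $\cG_n$ is $\Phi(-1/\sigma)$, where $\Phi$ is the standard normal distribution function. In $\cE_n$ it tends to $\E\Phi(-\sqrt N/\sigma)$, with $N$ Poisson of mean one. This is strictly larger by Jensen's inequality. So boundedness does not give equivalence over the unit ball. Compactness does, as we prove in Section~\ref{pmercer}.

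\begin{corollary}[Kernel regression]\label{mercer}
Suppose $X$ takes values in a compact subset of a separable Hilbert space. Then $\Delta_n\to0$ for every bounded set of slopes. In particular, let $\cK$ be a ball in the RKHS of a continuous kernel on a compact metric space. For every design law $P$, regression over $\cK$ is asymptotically equivalent to the white noise model on $L^2(P)$.
\end{corollary}

No design density, eigenvalue decay or bound on the eigenfunctions is required.

For the trigonometric basis and the uniform design on $[0,1]^d$, condition \eqref{dl} holds with constant $d_l$, and Theorem~\ref{lower} also applies. The proof of Corollary~\ref{sharp}(b) then gives $\Delta_n\asymp n^{(d-2s)/(2d+4s)}$ over periodic Sobolev balls of smoothness $s>d/2$. This is the exact rate in the equivalence theorem of Rei\ss\ \cite{Rei}.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{gauss}}\label{pgauss}
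All constants in this proof are absolute. By scaling, take $\sigma=1$. We may assume $1+D_n\le2^{-18}\sqrt n$, since otherwise the bound is trivial.

Fix a prior $\pi$ with finite support $\Theta\subset\cK$. An orthonormal basis identifies the span of $\Theta$ with $\R^N$. By sufficiency, $\cE_n$ consists of $\mathbf X$ and $\mathbf Y=\mathbf X\theta+\epsilon$. Here $\mathbf X\in\R^{n\times N}$ and $\epsilon\in\R^n$ have independent standard normal entries. Similarly, $\cG_n$ consists of one observation from $N(\sqrt n\theta,I_N)$.

\emph{Step 1: the coupling.} Draw $\theta\sim\pi$, $\mathbf X$ and $\epsilon$ independently. Choose, measurably in $\epsilon$, an orthogonal matrix $O$ with first row $\epsilon^\top/|\epsilon|$. Let $g^\top$ be the first row of $O\mathbf X$, and let $\mathbf X'$ consist of the other rows. Then $\theta,|\epsilon|,g,\mathbf X'$ are independent, and $g,\mathbf X'$ have independent standard normal entries. Thus $y=\sqrt n\theta+g$ is an observation from $\cG_n$.

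Let $\mu$ be the posterior given $y$, and let $\nu$ be the posterior given $(\mathbf X,\mathbf Y)$. The minimal posterior expected loss is $1$-Lipschitz in total variation. Hence, for every loss in \eqref{criterion},
\begin{equation}\label{post}
|B_{\pi,\ell}(\cE_n)-B_{\pi,\ell}(\cG_n)|\le\E\,\TV(\mu,\nu).
\end{equation}

For $t\in\Theta$, put $u=t-\theta$, $a=g^\top u$ and $z=\sqrt n|u|^2$. Up to terms free of $t$, the log-likelihoods in $\cG_n$ and $\cE_n$ are
\[
\sqrt n\,a-\tfrac n2|u|^2\qquad\text{and}\qquad|\epsilon|\,a-\tfrac12a^2-\tfrac12|\mathbf X'u|^2 .
\]
Therefore $d\nu/d\mu=w/\mu(w)$, where $w=w_1w_2$ and
\[
w_1=\exp\{(|\epsilon|-\sqrt n)a-a^2/2\},\qquad w_2=\exp\{(n|u|^2-|\mathbf X'u|^2)/2\}.
\]
If $\mu(w)\le1$, then $\TV(\mu,\nu)\le\mu((1-w)_+)$. If $\mu(w)>1$, then
\[
\TV(\mu,\nu)=\mu\big((w/\mu(w)-1)_+\big)\le\mu\big((w-1)_+1_{z\le1}\big)+\nu(z>1).
\]
In both cases,
\begin{equation}\label{split}
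\TV(\mu,\nu)\le\mu\big(|w-1|1_{z\le1}\big)+\mu(z)+\nu(z>1).
\end{equation}

\emph{Step 2: the weights.} Let $\E'$ denote expectation given $(\theta,g)$. This fixes $\mu$, and it leaves $w_1$ and $w_2$ independent. Fix $t$ with $z\le1$. We use the identity $|v-1|=(v-1)+2(1-v)_+$ and the bound $(1-e^h)_+\le\min\{1,|h|\}$.

Since $|\mathbf X'u|^2\sim|u|^2\chi^2_{n-1}$,
\[
\E'w_2=e^{n|u|^2/2}(1+|u|^2)^{-(n-1)/2}\le e^{|u|^2/2+z^2/4},\qquad\E'|\log w_2|\le z .
\]
Hence $\E'|w_2-1|\lesssim z$.

Gaussian concentration gives $\E e^{a(|\epsilon|-\E|\epsilon|)}\le e^{a^2/2}$ for fixed $a$, and $0\le\sqrt n-\E|\epsilon|\le n^{-1/2}$. So $\E'w_1\le1$ if $a\ge0$, and $\E'w_1\le e^{|a|/\sqrt n}$ if $a<0$. Also $w_1\le1$ if $a\le-2\sqrt n$. It follows that $\E'w_1\le e^2$ and $\E'w_1-1\lesssim|a|$ for all $a$. Since $\E(|\epsilon|-\sqrt n)^2\le2$,
\[
\E'(1-w_1)_+\le\sqrt2\,|a|+\min\{1,a^2/2\}\le3|a| .
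\]
Hence $\E'|w_1-1|\lesssim|a|$. From $|w-1|\le w_1|w_2-1|+|w_1-1|$ we get $\E'|w-1|\lesssim z+|a|$. Now \eqref{split} gives
\begin{equation}\label{three}
\E\,\TV(\mu,\nu)\lesssim\E\mu(z)+\E\mu(|a|)+\E\nu(z>1).
\end{equation}

\emph{Step 3: the white noise posterior.} Let $m$ be the mean of $\mu$. Given $y$, the parameter $\theta$ and a draw $t\sim\mu$ are independent with law $\mu$. The quadratic Bayes risk is at most $R_n$, so
\[
\E\mu(|t-m|^2)\le R_n,\qquad\E\mu(|u|^2)\le2R_n .
\]
In particular, $\E\mu(z)\le2D_n/\sqrt n$.

For fixed $\theta$ we have $\nabla_g\,\mu(\{t\})=\sqrt n\,(t-m)\,\mu(\{t\})$. For $t\ne\theta$, Gaussian integration by parts in the direction $u$ gives
\[
\E_g\big[a\tanh(a/|u|)\,\mu(\{t\})\big]\le\E_g\big[(|u|+\sqrt n\,|u|\,|t-m|)\,\mu(\{t\})\big].
\]
Moreover, $|a|\le a\tanh(a/|u|)+|u|$. Sum over $t$, average over $\theta$, and apply the Cauchy--Schwarz inequality. This yields
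\[
\E\mu(|a|)\le2\sqrt{2R_n}+\sqrt{2n}\,R_n\lesssim(1+D_n)/\sqrt n .
\]

\emph{Step 4: the regression posterior.} Given $(\mathbf X,\mathbf Y)$, both $\theta$ and a draw $t\sim\nu$ have law $\nu$. For the estimator $\hat\theta$ of Lemma~\ref{net}, the triangle inequality gives
\[
\E\nu(z>1)=\PP(|t-\theta|>n^{-1/4})\le2\,\PP(|\hat\theta-\theta|>n^{-1/4}/2)\lesssim n^{-1/2}.
\]
The bound follows from \eqref{three}, \eqref{post} and \eqref{criterion}. For the entropy statement, take $\varepsilon=\eta n^{-1/4}$ in \eqref{entropy}, let $n\to\infty$, and then let $\eta\to0$. \qed

\subsection{Proof of Theorem~\ref{general}}\label{pgeneral}
We split the sample and localize by a pilot estimator, as in \cite{Nus,Rei,Mei}. A triangular ordering of the basis also appears in \cite{Rei}. The new step is to complete a square, which avoids inverting any empirical Gram matrix. It was suggested by the bound of the Bures distance by a $\chi^2$-divergence in quantum statistics (see \cite{BOW}).

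\emph{Step 1: completing the square.} Write $u_{>l}=\sum_{j>l}u_j$ and $u_{\ge l}=u_l+u_{>l}$, and set
\[
\|u\|_*^2=\sum_lw_l\|u_l\|^2=\sum_ld_l\|u_{\ge l}\|^2 .
\]
We may assume that $\|\cdot\|_*$ is finite on $\cK$. Fix a finitely supported prior. Let $\mathcal U$ be the finite-dimensional space spanned by its support and $\cV_1,\dots,\cV_L$. For $u\in\mathcal U$, define
\[
J_xu=\sum_l\big(u_{>l}(x)+\tfrac12u_l(x)\big)\,q_l(x)\in\cV .
\]
The summands are orthogonal, so \eqref{dl} gives $\E\|J_Xu\|^2\le\|u\|_*^2$. Since $\langle q_l(x),v\rangle=v_l(x)$, for $u,v\in\mathcal U$ and almost every $x$,
\[
\langle J_xu,v\rangle+\langle u,J_xv\rangle=\sum_l\big(u_{\ge l}v_{\ge l}-u_{>l}v_{>l}\big)(x)=u(x)v(x).
\]
The last equality holds because $u_{>l}v_{>l}\to0$ in $L^1(P)$.

For a design $X_1,\dots,X_m$, put $\mathbf Xu=(u(X_i))_{i\le m}$ and $J=m^{-1/2}\sum_{i\le m}(J_{X_i}-\E J_X)$. Then $\E\|Ju\|^2\le\|u\|_*^2$, and
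\[
(\mathbf Xu)^\top\mathbf Xv-m\langle u,v\rangle=\sqrt m\,\big(\langle Ju,v\rangle+\langle u,Jv\rangle\big).
\]
Adding $m\langle u,v\rangle+\langle Ju,Jv\rangle$ to both sides gives
\begin{equation}\label{square}
(\mathbf Xu)^\top\mathbf Xv+\langle Ju,Jv\rangle=\langle\sqrt m\,u+Ju,\ \sqrt m\,v+Jv\rangle .
\end{equation}

\emph{Step 2: replacing one block of data.} Let $\cF$ be an experiment with an estimator $\hat f\in\cV_1\oplus\dots\oplus\cV_L$. We compare $\cF\otimes\cE_m$ with $\cF\otimes\cG_m$. Adjoin an independent design to the latter, which does not change its Bayes risk. Condition on the data of $\cF$ and on the design, and put $u=f-\hat f$. Consider the Gaussian shifts with means
\[
(\mathbf Xu,0),\qquad(\mathbf Xu,Ju),\qquad\sqrt m\,u+Ju,\qquad\sqrt m\,u .
\]
The first is equivalent to the conditional regression experiment, and the last to $\cG_m$. The middle two are equivalent by \eqref{square}. Each of the other two passages changes the law by at most $\|Ju\|/(2\sigma)$ in total variation.

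Average over the posterior from $\cF$, the data of $\cF$ and the design. The design is independent of $(f,\hat f)$, so
\begin{equation}\label{block}
|B_{\pi,\ell}(\cF\otimes\cE_m)-B_{\pi,\ell}(\cF\otimes\cG_m)|\le\sigma^{-1}\sup_{f\in\cK}\big(\E\|\hat f-f\|_*^2\big)^{1/2}.
\end{equation}

\emph{Step 3: the pilot estimators.} Summing \eqref{dl} over an orthonormal basis of $\cV_l$ gives $(\dim\cV_l)^2\le\E\|q_l(X)\|^4\le d_l\dim\cV_l$. Thus $\dim\cV_l\le d_l$. In $\cE_k$, take $\hat f_l=k^{-1}\sum_{i\le k}Y_iq_l(X_i)$ for $l\le L$. This is unbiased for $f_l$, and
\[
\E\|\hat f_l-f_l\|^2\le k^{-1}\E\big[Y^2\|q_l(X)\|^2\big]\le(\sigma^2+B^2)d_l/k .
\]
In $\cG_k$, the projection of $y$ onto $\cV_l$ satisfies the same bound. In both cases,
\[
\E\|\hat f-f\|_*^2\le(\sigma^2+B^2)w_L^2/k+\sum_{l>L}w_l\|f_l\|^2 .
\]
Write $n=n_1+n_2$ with integers $n_1,n_2\ge n/3$. Apply \eqref{block} twice, passing from $\cE_{n_1}\otimes\cE_{n_2}$ to $\cE_{n_1}\otimes\cG_{n_2}$ and then to $\cG_{n_1}\otimes\cG_{n_2}$. The last experiment is equivalent to $\cG_n$, so \eqref{criterion} completes the proof. \qed

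\subsection{Proof of Proposition~\ref{unknown}}\label{punknown}
We use a standard truncation argument for the lower tail of a sample covariance; see \cite{Oli} for sharper bounds. Let the slopes have $L^2$ norm at most $\rho$, where $\rho>0$. Put $\zeta=2\sigma\eta/\rho$, $\lambda=\zeta^2/n$ and $\hat C=n^{-1}\sum_iX_i\otimes X_i$. Let $U$ be the set of $v\in L^2$ with $\langle v,(C+\lambda I)v\rangle_{L^2}=1$.

The function $h(x)=\min\{x^2,H^2\}$ is $2H$-Lipschitz and satisfies $x^2-x^4/H^2\le h(x)\le x^2$. Assumption~\ref{aM}, symmetrization and contraction give
\[
\E\sup_{v\in U}\big(\langle v,(C-\hat C)v\rangle_{L^2}\big)_+\le\frac\kappa{H^2}+4H\Big(\frac{\tr C(C+\lambda I)^{-1}}n\Big)^{1/2}.
\]
If $\xi_k$ are the eigenvalues of $C$, the last ratio equals $\sum_k\xi_k/(n\xi_k+\zeta^2)$. It tends to zero by dominated convergence. As $H$ is arbitrary, $n\hat C+\zeta^2I\ge(1-\gamma)nC$ with probability tending to one.

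On this event, a linear contraction maps $\big((\langle X_i,\beta\rangle_{L^2})_{i\le n},\zeta\beta\big)$ to $\sqrt{(1-\gamma)n}\,C^{1/2}\beta$ for all $\beta$. Applying it and adding independent noise turns the Gaussian shift with the first mean into $\cG_{(1-\gamma)n}$. Replacing $\zeta\beta$ by zero gives $\cE_n^X$ and costs at most $\zeta\rho/(2\sigma)=\eta$. \qed

\subsection{Proof of Corollary~\ref{est}}\label{pest}
By Corollary~\ref{bounded}, it suffices to work in \eqref{wn}. In this proof, norms and inner products are those of $L^2$. Put $W=T^{2\alpha}$, $\Gamma=T^\alpha CT^\alpha$, $\lambda=\sigma^2/n$ and $Q=Q_n$. For self-adjoint $H$, $\tr H_+$ is the supremum of $\tr(H\Pi)$ over finite rank $\Pi$ with $0\le\Pi\le I$. Lagrange duality for one strictly feasible scalar constraint therefore gives
\begin{equation}\label{dual}
\psi_n^2=\sup\{\tr(W\Omega):\ \Omega\text{ of finite rank},\ 0\le\Omega\le Q,\ \tr\Omega\le1\}>0 .
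\end{equation}

\emph{Upper bound.} Let $\tilde h=(\Gamma+\lambda I)^{-1}T^\alpha C^{1/2}y$ and $e=\tilde h-h$. This error has mean $-Qh$ and covariance $Q-Q^2$, so $\E[e\otimes e]\le Q$. Choose $x$ within a factor two of the infimum defining $\psi_n^2$, and set
\[
M=Q^{-1/2}\big[Q^{1/2}(W-xI)Q^{1/2}\big]_+Q^{-1/2},\qquad\hat h=(M+xI)^{-1}M\tilde h .
\]
Then $W\le M+xI$, and $\hat h$ minimizes $F(v)=\langle v-\tilde h,M(v-\tilde h)\rangle+x\|v\|^2$. Hence
\[
\|T^\alpha(\hat h-h)\|^2\le\langle\hat h-h,(M+xI)(\hat h-h)\rangle=F(h)-F(\hat h)\le\langle e,Me\rangle+x .
\]
The expectation is at most $\tr(Q^{1/2}MQ^{1/2})+x\le2\psi_n^2$. Markov's inequality gives the first limit.

\emph{Lower bound.} Take $\Omega$ in \eqref{dual} with $\tr(W\Omega)\ge\psi_n^2/2$, and write $\Omega=GG^*$ with $G:\R^k\to L^2$. Use the prior $h=rGz$, where $z\sim N(0,I_k)$ and $0<r\le1$. Then $\PP(\|h\|>1)\le r^2$.

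Since $G^*\Gamma G/\lambda\le G^*Q^{-1}G\le I$, the posterior covariance of $z$ is at least $I/2$. By Anderson's inequality \cite{And}, every estimator satisfies
\[
\PP(\|\hat\beta-\beta\|\le a\psi_n)\le\PP\big(\|T^\alpha Gz\|^2\le4a^2r^{-2}\tr(W\Omega)\big)\le4a/r .
\]
The last step is the Chernoff bound $\PP(\sum_iv_iz_i^2\le x\sum_iv_i)\le\sqrt{ex}$, valid for $v_i\ge0$ not all zero. So the minimax probability of error is at least $1-r^2-4a/r$. Let $a\to0$ and then $r\to0$. \qed

\subsection{Proof of Theorem~\ref{lower}}\label{plower}
Put $c_1=1/(344\kappa^2)$. The hypotheses on the $\phi_j$ and on $\cK$ persist when $D$ is decreased. So, for $n_\kappa$ large enough, it suffices to treat
\[
(86\kappa^2)^2\le\log n\le D\le c_1\sqrt n/(2\kappa).
\]
Write $f=\sigma n^{-1/2}\sum_j\theta_j\phi_j$, and extend both experiments to all $\theta\in\R^D$. Use the prior $\theta\sim N(0,I/8)$. Then $\PP(f\notin\cK)\le\PP(\chi^2_D>8D)\le e^{-2D}\le n^{-2}$.

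Let $Z_i=(\phi_j(X_i))_{j\le D}$ and $M=n^{-1}\sum_iZ_iZ_i^\top-I$. Both posteriors are Gaussian. The covariance is $I/9$ in $\cG_n$ and $(9I+M)^{-1}$ in $\cE_n$.

An action consists of a point $v\in\R^D$ and a closed symmetric convex set $A\subset\R^D$. Its gain is
\[
1\{3(\theta-v)\in A\}-\gamma_D(A)\in[-1,1],
\]
where $\gamma_D$ is the standard Gaussian measure. By Anderson's inequality, every randomized procedure in $\cG_n$ has expected gain at most zero.

In $\cE_n$, let $v$ be the posterior mean. Given the data, $3(\theta-v)\sim N(0,(I+M/9)^{-1})$. Let $\lambda_j$ be the positive eigenvalues of $M/9$, and let $x_j$ be the corresponding coordinates. These coordinates have law $\nu=\bigotimes_jN(0,(1+\lambda_j)^{-1})$. The density of $\nu$ with respect to the standard Gaussian law $\nu_0$ is a decreasing function of $\sum_j\lambda_jx_j^2$. Hence $A=\{d\nu/d\nu_0\ge1\}$ is symmetric and convex. With this choice, the conditional expected gain is $\TV(\nu,\nu_0)$.

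By \cite[Theorem 1.1]{DMR}, $\TV(\nu,\nu_0)\ge\frac1{100}\min\{1,(\sum_j\lambda_j^2)^{1/2}\}$. Using $\min\{1,x\}\ge x-x^2$ and Lemma~\ref{matrix}, the expected gain is at least
\[
\frac1{900}\,\E\min\{1,\|M_+\|_{\HS}\}\ge\frac1{900}\Big(\frac{c_1D}{\sqrt n}-\frac{\kappa D^2}n\Big)\ge\frac{c_1D}{1800\sqrt n}.
\]
Transfer this procedure to $\cG_n$ by nearly optimal Markov kernels. The transferred gain is at most zero, so
\[
\frac{c_1D}{1800\sqrt n}\le2\,\delta(\cG_n,\cE_n)+2n^{-2}.
\]
This proves the theorem. \qed

\subsection{Proof of Corollary~\ref{sharp}}\label{psharp}
The ellipsoid contains the ball required by Theorem~\ref{lower} whenever $\tau_D\ge\sigma^2D/n$. We also have $R_n\asymp\sigma^2k_n/n$ when $k_n\ge1$. Indeed, truncation at $k_n$ has risk at most $\sigma^2(2k_n+1)/n$. The cube $\{|\theta_k|\le\sigma/\sqrt n,\ k\le k_n\}$ lies in $\cK$ and gives the reverse bound \cite{DLM}.

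(a) Sufficiency follows from \eqref{ellbound}. Conversely, suppose $k\tau_k\ge c_0>0$ for infinitely many $k$. For such $k$, apply Theorem~\ref{lower} with $D=k$ and $n=\lceil\sigma^2k^2/c_0\rceil$. Along this sequence $D/\sqrt n$ stays bounded away from zero.

(b) Here $k_n\asymp n^{1/(p+1)}$. Take $L=D=k_n$ in \eqref{ellbound} and Theorem~\ref{lower}.

(c) Since $D_n\asymp k_n$, this follows from Theorem~\ref{gauss} and from Theorem~\ref{lower} with $D=k_n$. \qed

\subsection{Proof of Theorem~\ref{counter}}\label{pcounter}
Take $\sigma=1$. For $l\ge1$, draw a uniform random polynomial of degree at most three over the field with $N_l=4^l$ elements. Apply a balanced map onto $\{-1,1\}$ to its values. This gives four-wise independent symmetric signs $(\phi_{l,j})_{j\le N_l}$, whose joint vector takes at most $N_l^4$ values. Use independent polynomials for different $l$.

With $(e_{l,j})$ orthonormal in $L^2$, let $X=\sum_{l,j}4^{-l}\phi_{l,j}e_{l,j}$. Each $\phi_{l,j}$ is a continuous linear functional of $X$. Four-wise independence gives Assumption~\ref{aM} with $\kappa=3$. Let
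\[
\cK=\{l^{1/4}2^{-l/2}\phi_{l,j}:\ l\ge1,\ j\le N_l\}.
\]
Then $N(\varepsilon)\lesssim\varepsilon^{-5}$ for $\varepsilon\le1$, so $D_n=O(\log n)$ by \eqref{entropy}.

Fix $l$, and put $n=2^l$, $N=n^2$ and $a=l^{1/4}$. Use the prior $f=an^{-1/2}\phi_{l,j_0}$ with $j_0$ uniform. In $\cE_n$, define
\[
V_j=n^{-1/2}\sum_{i\le n}\operatorname{sign}(Y_i)\phi_{l,j}(X_i),\qquad\hat A=\{j:V_j>a/4\}.
\]
Given $j_0$, each $V_j$ has variance at most one. Its mean is zero for $j\ne j_0$, and is $\sqrt n(2\Phi(a/\sqrt n)-1)\ge a/2$ for $j=j_0$. Thus $\PP(j_0\notin\hat A)\le16/a^2$ and $\E\#\hat A\le1+16N/a^2$.

Let the action set $\mathcal A$ consist of the empty set and all possible values of $\hat A$ with at most $N/a$ elements. Then $\#\mathcal A\le1+(2N^4)^n$. For the loss $1\{j_0\notin A\}$, the Bayes risk in $\cE_n$ tends to zero as $l\to\infty$.

In $\cG_n$, the optimal probability of success is
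\[
\E\max_{A\in\mathcal A}\frac1N\sum_{j\in A}L_j,\qquad L_j=e^{ag_j-a^2/2},
\]
where the $g_j$ are independent standard normal variables. We have $\E L_j=1$ and $\E[L_j1\{L_j>e^{a^2}\}]=\Phi(-a/2)$. Truncation and Hoeffding's maximal inequality bound the success probability by
\[
\Phi(-a/2)+\frac1a+e^{a^2}\sqrt{\frac{\log\#\mathcal A}{2N}}\longrightarrow0 .
\]
Hence $\Delta_{2^l}\to1$ by \eqref{criterion}. \qed

\subsection{Proof of Corollary~\ref{mercer}}\label{pmercer}
We may assume $C\ne0$. Let $\xi_1$ be its largest eigenvalue, and let $\Pi_l$ be its spectral projection for $(2^{-l}\xi_1,2^{1-l}\xi_1]$. Let $\cV_l$ correspond to the slopes in the range of $\Pi_l$.

Let $\varepsilon_l$ be the supremum of the Hilbert norm of $\Pi_lx$ over the compact set. The projections are mutually orthogonal, so $\varepsilon_l\to0$. Since $\|q_l(x)\|^2\le2^l\varepsilon_l^2/\xi_1$, condition \eqref{dl} holds with $d_l=2^l\varepsilon_l^2/\xi_1$. Hence $w_l=o(2^l)$. For slopes of norm at most $\rho$,
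\[
\sum_{l>L}w_l\|f_l\|^2\le2\xi_1\rho^2\sup_{l>L}2^{-l}w_l\longrightarrow0\qquad(L\to\infty).
\]
Theorem~\ref{general} gives $\Delta_n\to0$. For a continuous kernel $k$, apply this to the predictor $k(X,\cdot)$, which has compact range in the RKHS. \qed

\appendix
\section{Supplementary Results}\label{app}

The first lemma follows the testing method of Le Cam and Birg\'e \cite{Bir}.

\begin{lemma}\label{net}
In the setting of Section~\ref{pgauss}, suppose $\bar D=1+D_n\le2^{-18}\sqrt n$. There is an estimator $\hat\theta$ in $\cE_n$ such that $\PP_\theta(|\hat\theta-\theta|>n^{-1/4}/2)\le512/\sqrt n$ for all $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Put $r=n^{-1/4}/16$ and let $\rho\ge r/2$. Suppose $k$ points of $\Theta$ lie in a ball of radius $2\rho$ and have pairwise distances greater than $\rho$. Put $s=32\bar D/\rho^2$, so that $s\le n$. Some estimator in $\cG_s$ has risk at most $\bar D/s=\rho^2/32$. It identifies the true point with error probability at most $1/8$. Under the uniform prior, the mutual information is at most $s(2\rho)^2/2=64\bar D$. Fano's inequality gives $\log k\le75\bar D$. Hence the part of $\Theta$ in any ball of radius $2\rho$ is covered by at most $e^{75\bar D}$ balls of radius $\rho$.

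Let $\mathcal N$ be a maximal subset of $\Theta$ with pairwise distances greater than $r$. For $j\ge0$, halve the radius $j+5$ times. This shows that a ball of radius $2^jn^{-1/4}$ contains at most $e^{375\bar D(j+1)}$ points of $\mathcal N$.

Let $\hat\theta$ minimize $|\mathbf Y-\mathbf Xt|$ over $t\in\mathcal N$. Choose $t_0\in\mathcal N$ with $|t_0-\theta|\le r$, and let $|t-\theta|>8r$. For one row $x$ of $\mathbf X$, put $U=x^\top(\theta-t)$ and $V=x^\top(\theta-t_0)$. Integrating over the noise and using the Cauchy--Schwarz inequality,
\begin{align*}
\E e^{\{(\epsilon_1+V)^2-(\epsilon_1+U)^2\}/8}&\le\E e^{(3V^2-U^2)/16}\\
&\le\big\{(1+|t-\theta|^2/4)(1-3r^2/4)\big\}^{-1/4}\le(1+|t-\theta|^2/8)^{-1/4}.
\end{align*}
Thus $\PP_\theta(\hat\theta=t)\le(1+|t-\theta|^2/8)^{-n/4}$.

For $0\le v\le1$ we have $1+4^jv\ge(1+v)^{j+1}$. Take $v=1/(32\sqrt n)$. If $2^{j-1}<n^{1/4}|t-\theta|\le2^j$, it follows that $\PP_\theta(\hat\theta=t)\le e^{-(j+1)\sqrt n/256}$. Since $375\bar D\le\sqrt n/512$, summing over these shells gives the bound $\sum_{j\ge0}e^{-(j+1)\sqrt n/512}\le512/\sqrt n$.
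\end{proof}

\begin{lemma}\label{matrix}
Let $Z,Z_1,\dots,Z_n$ be i.i.d.\ in $\R^D$, with $\E ZZ^\top=I$ and all coordinate fourth moments at most $\kappa$. Put $M=n^{-1}\sum_iZ_iZ_i^\top-I$. If $(86\kappa^2)^2\le D\le n$, then
\[
\E\|M\|_{\HS}^2\le\frac{\kappa D^2}n,\qquad\E\|M_+\|_{\HS}\ge\frac D{344\kappa^2\sqrt n}.
\]
\end{lemma}

\begin{proof}
We have $\E|Z|^4\le\kappa D^2$, which gives the first bound. It also gives $\E[|Z|^21\{|Z|^2\le2\kappa D\}]\ge D/2$.

Let $H_i=Z_iZ_i^\top1\{|Z_i|^2\le2\kappa D\}$ and $H=\sum_i\varsigma_iH_i$, where the $\varsigma_i$ are independent symmetric signs. Then $\E\tr H^2\ge nD^2/4$. Since $\E H_1^2\le2\kappa DI$ and $\tr(H_1H_2H_1H_2)\le\tr(H_1^2H_2^2)$,
\[
\E\tr H^4\le n(2\kappa D)^4+3n^2(2\kappa D)^2D\le28\kappa^4n^2D^3 .
\]
H\"older's inequality yields
\[
\E\|H\|_1\ge\frac{(\E\tr H^2)^{3/2}}{(\E\tr H^4)^{1/2}}\ge\frac{\sqrt n\,D^{3/2}}{43\kappa^2}.
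\]
By Jensen's inequality and desymmetrization,
\[
\E\|H\|_1\le\E\Big\|\sum_i\varsigma_iZ_iZ_i^\top\Big\|_1\le2n\,\E\|M\|_1+D\sqrt n .
\]
Hence $\E\|M\|_1\ge D^{3/2}/(172\kappa^2\sqrt n)$. Finally, $\E\tr M=0$ gives $\E\tr M_+=\frac12\E\|M\|_1$, and $\|M_+\|_{\HS}\ge D^{-1/2}\tr M_+$.
\end{proof}

\end{document}
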